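\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\title{On locally $n\times n$ grid graphs of exponential order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is locally $n\times n$ grid if every vertex neighbourhood is $K_n\square K_n$. The Johnson graph $J(2n,n)$ is an example with $\binom{2n}{n}$ vertices. Any two of its vertices at distance two have four common neighbours, which is the least number possible. We prove that, for large $n$, a connected locally $n\times n$ grid graph in which this number always exceeds four has at most $\exp(n^{0.99})$ vertices and diameter at most $n^{0.996}$. The same bounds hold for all edge-transitive examples except $J(2n,n)$ and its quotients. Both results come from a theorem with no regularity or symmetry hypothesis: an example with more than $\exp(n^{0.99})$ vertices has many pairs with exactly four common neighbours, and has a vertex at which almost every $2$-geodesic lies in an octahedron.
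\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple, and logarithms are natural unless a base is shown.

The \emph{$n\times n$ grid} is the Cartesian product $K_n\square K_n$. A graph $\Gamma$ is \emph{locally $n\times n$ grid} if the neighbourhood $\Gamma(x)$ of each vertex $x$ induces such a grid. When $x$ and $w$ are at distance two, their common neighbours induce the \emph{$\mu$-graph} $\mu(x,w)$. These graphs appear in the work of Buekenhout and Hubaut \cite{BH} on locally polar spaces, and their classification is a long-standing problem. The basic example is the Johnson graph $J(2n,n)$. It has order $\binom{2n}{n}$ and diameter $n$, and its $\mu$-graphs are quadrangles. The only other examples of exponential order that we know of are its quotients.

Blokhuis and Brouwer \cite{BB} proved that every $\mu$-graph is a union of even cycles, and that only Johnson graphs and their quotients occur if all these cycles are quadrangles. Cameron, Hughes and Pasini \cite{CHP} showed that the diameter is at most $n$, with equality only for $J(2n,n)$. Gavrilyuk and Koolen \cite{GK} treated hexagonal $\mu$-graphs under a further regularity condition. Amarra, Jin and Praeger \cite{AJP} studied how a lower bound on the orders of the $\mu$-graphs restricts $\Gamma$. When these orders are at least $2(n-1)$ they obtained the sharp bounds $|V(\Gamma)|\le (n^2+1)(n+1)/2$ and $\diam(\Gamma)\le3$. When the lower bound is a constant, their estimates in \cite[Section 4]{AJP} still allow exponential order and linear diameter. Stronger conclusions are available when all $\mu$-graphs have the same order: see \cite{Chen,CHLZ} for diameter bounds for amply regular graphs, and \cite{Kivva} for an approximate characterisation of the Johnson graphs among distance-regular graphs.

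We show that the weakest lower bound which excludes $J(2n,n)$ already rules out exponential order. In the following theorems $n_0$ is an absolute constant.

\begin{theorem}\label{main:six}
Let $\Gamma$ be connected and locally $n\times n$ grid, with $n\ge n_0$. If every $\mu$-graph has order at least $6$, then
\begin{equation}\label{eq:bounds}
|V(\Gamma)|\le\exp(n^{0.99})\quad\text{and}\quad\diam(\Gamma)\le n^{0.996}.
\end{equation}
\end{theorem}

For edge-transitive graphs no assumption on the $\mu$-graphs is needed. The proof uses no group theory.

\begin{theorem}\label{main:edge}
Let $\Gamma$ be connected, edge-transitive and locally $n\times n$ grid, with $n\ge n_0$. Then either $\Gamma$ is $J(2n,n)$ or a quotient of $J(2n,n)$, or \eqref{eq:bounds} holds.
\end{theorem}

We deduce both from a result on arbitrary locally grid graphs. A \emph{$2$-geodesic} is a path $(x,u,w)$ whose ends are at distance two. It lies in an induced octahedron exactly when the cycle of $\mu(x,w)$ through $u$ is a quadrangle.

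\begin{theorem}\label{main:general}
Let $\Gamma$ be connected and locally $n\times n$ grid, with $n\ge n_0$ and $|V(\Gamma)|>\exp(n^{0.99})$.
\begin{enumerate}[(1)]
\item For a proportion at least $n^{-1/9}$ of the $2$-geodesics $(x,u,w)$ of $\Gamma$, the graph $\mu(x,w)$ is a single quadrangle.
\item There is a vertex $x$ such that all but a proportion $n^{-1/25}$ of the $2$-geodesics starting at $x$ lie in an induced octahedron.
\end{enumerate}
\end{theorem}

The exponents have not been optimised, and we do not compute $n_0$. The order bound cannot be made polynomial. Indeed, for $n=2^d-1$ the graph of bilinear $(d\times d)$-forms over $\mathbb F_2$ is edge-transitive and locally $n\times n$ grid, its $\mu$-graphs are hexagons, and its order is $(n+1)^{\log_2(n+1)}$ (see \cite{GK}). We have not been able to remove edge-transitivity from Theorem \ref{main:edge}.

\begin{problem}
Does every connected locally $n\times n$ grid graph, other than $J(2n,n)$ and its quotients, have order $n^{O(\log n)}$?
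\end{problem}

The idea of the proof is as follows. In a very large graph, a random walk remembers for a long time which maximal clique contained its first step. This memory yields $2n$ functions which, near a typical vertex, behave like the coordinate functions of $J(2n,n)$. A $\mu$-graph other than a quadrangle forces a coincidence among these coordinates. Such coincidences are rare because two vertices have at most $2n$ common neighbours.

Some of the analytic tools are standard, although we prove what we use. Lemma \ref{lem:bochner} adapts the calculus of Bakry and \'Emery \cite{BE} and the argument of Chung and Yau \cite{CY} for Ricci-flat graphs. Lemma \ref{lem:size} uses entropy increments as in \cite{KV} and concentration as in \cite{Oll}. See \cite{DLZ} for another use of entropy and curvature to bound the order of a graph.

Section \ref{sec:prelim} describes the local geometry, and Section \ref{sec:walks} contains the random walk estimates. The coordinates are constructed in Section \ref{sec:coords}. In Section \ref{sec:quad} we apply them to the $\mu$-graphs and prove the three theorems.

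\section{Preliminaries}\label{sec:prelim}

From now on $\Gamma$ is connected and locally $n\times n$ grid, $V=V(\Gamma)$, and $n$ is large. Constants implied by $O(\cdot)$ are absolute, and random choices are uniform unless stated otherwise. We write $\Gamma_2(x)$ for the set of vertices at distance two from $x$.

By a \emph{clique} we always mean a maximal clique. Each clique has $n+1$ vertices and each edge lies in two cliques. The set $\C(x)$ of cliques containing $x$ splits into two \emph{classes} of size $n$, given by the rows and the columns of $\Gamma(x)$. Cliques in the same class are \emph{parallel}. If $K,L\in\C(x)$ are not parallel, they share exactly one vertex besides $x$, which we denote by $K\wedge L$. We use the following known facts; see \cite{BB,CHP} and \cite[Sections 2 and 4]{AJP}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(1)]
\item A vertex outside a clique has $0$ or $2$ neighbours in it.
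\item Each $\mu$-graph is a disjoint union of even cycles of length at least $4$.
\item Two distinct vertices have at most $2n$ common neighbours.
\item $\diam(\Gamma)\le n$.
\item If all cycles in all $\mu$-graphs are quadrangles, then $\Gamma$ is $J(2n,n)$ or a quotient of it \cite[Theorem 1]{BB}.
\end{enumerate}
\end{lemma}

\subsection{Corners and rectangles}
A \emph{corner} at $x$ is an induced path $(u_0,u_1,u_2)$ in $\Gamma(x)$. In the grid $\Gamma(u_1)$ the vertices $u_0,u_2$ have exactly one common neighbour $w\ne x$. It is the only vertex of $\Gamma_2(x)$ adjacent to $u_0$, $u_1$ and $u_2$, and we call it the \emph{end} of the corner. The corner extends uniquely to a periodic sequence $(u_i)_{i\in\mathbb Z}$ running round a cycle of $\mu(x,w)$. The corners $(u_i,u_{i+1},u_{i+2})$ are its \emph{shifts}. Shifting permutes the corners at $x$, so each shift of a random corner is a random corner. Each $2$-geodesic $(x,u_1,w)$ arises from exactly two corners.

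Let $K_i$ be the clique containing $x,u_i,u_{i+1}$, so that $u_i=K_{i-1}\wedge K_i$. The corners at $x$ correspond bijectively to the quadruples $(K_{-1},K_0,K_1,K_2)$ of distinct cliques of $\C(x)$ whose classes alternate.

A \emph{rectangle} $[K,M;L,L']$ at $x$ consists of two cliques $K,M$ from one class and two cliques $L,L'$ from the other. Thus each rectangle comes from eight corners. It is \emph{flat} if $K\wedge L$, $K\wedge L'$, $M\wedge L$ and $M\wedge L'$ have a common neighbour in $\Gamma_2(x)$. The cycle through a corner is a quadrangle if and only if its rectangle is flat.

Let $\delta(x)$ be the proportion of rectangles at $x$ which are not flat. For $y=K\wedge L$, let $\delta(x,y)$ be the same proportion among the $(n-1)^2$ rectangles at $x$ containing $K$ and $L$. Then $\delta(x)$ is the mean of $\delta(x,y)$ over $y\in\Gamma(x)$.

\subsection{Transport of cliques}
For adjacent $x,y$ define $\tau_{xy}:\C(x)\to\C(y)$ as follows. If $y\in M$, put $\tau_{xy}M=M$. Otherwise $y$ has one neighbour $u\ne x$ in $M$, and $\tau_{xy}M$ is the clique containing $y$ and $u$ but not $x$. This map has inverse $\tau_{yx}$, and it takes classes to classes.

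\begin{lemma}\label{lem:hol}
Let $[K,M;L,L']$ be a rectangle at $x$, and put $y=K\wedge L$ and $y'=K\wedge L'$. The rectangle is flat if and only if $\tau_{yy'}\tau_{xy}M=\tau_{xy'}M$.
\end{lemma}

\begin{proof}
Let $w$ be the end of the corner $(M\wedge L,y,y')$. The next vertex of the cycle is $M'\wedge L'$ for some $M'\ne K$ parallel to $K$. Both $\tau_{xy}M$ and $\tau_{xy'}M'$ contain $w$. The second does not contain $y$, and the first does not contain $y'$. Hence $\tau_{yy'}\tau_{xy}M=\tau_{xy'}M'$. The cycle is a quadrangle exactly when $M'=M$.
\end{proof}

In particular, with $\tau=\tau_{xy}$, the rectangle $[K,M;L,L']$ at $x$ is flat if and only if $[K,\tau M;L,\tau L']$ at $y$ is flat. So $\delta(x,y)=\delta(y,x)$.

A \emph{frame} is a tuple $(x;K,M;L,L',L'')$, where $K,M$ are distinct cliques from one class of $\C(x)$ and $L,L',L''$ are distinct cliques from the other. Put $y=K\wedge L$ and $\tau=\tau_{xy}$. The \emph{base} of the frame is $[K,M;L,L']$, and its three \emph{sides} are
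\[
[K,M;L,L'']\text{ and }[K,M;L',L'']\text{ at }x,\qquad [K,\tau M;\tau L',\tau L'']\text{ at }y.
\]

\begin{lemma}\label{lem:frame}
If the base of a frame is not flat, then some side is not flat. Each side of a random frame is a random rectangle of $\Gamma$.
\end{lemma}

\begin{proof}
Put $y'=K\wedge L'$ and $y''=K\wedge L''$. If the sides are flat, three applications of Lemma \ref{lem:hol} give
\[
\tau_{y'y''}\tau_{yy'}\tau_{xy}M=\tau_{yy''}\tau_{xy}M=\tau_{xy''}M=\tau_{y'y''}\tau_{xy'}M .
\]
Cancelling $\tau_{y'y''}$ shows that the base is flat. For the last statement, note that passing to $(y;K,\tau M;L,\tau L',\tau L'')$ is an involution on the set of frames.
\end{proof}

\begin{lemma}\label{lem:edge}
If some rectangle is not flat, then $\delta(x,y)\ge1/10$ for some edge $xy$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:frame} to the given rectangle with all $n-2$ choices of $L''$. One of the three sides is non-flat for at least a third of these choices. After renaming, we have a vertex $z$ and $K,M,L\in\C(z)$ such that $[K,M;L,L']$ is non-flat for at least $(n-2)/3$ cliques $L'$.

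For each such $L'$, and each $M'\ne K,M$ parallel to $K$, consider the frame $(z;L,L';K,M,M')$. Its sides contain the pairs $\{L,K\}$, $\{L,M\}$ and $\{L,\tau M\}$ respectively. These pairs do not depend on $(L',M')$, and each side determines $(L',M')$. Hence one of the three pairs lies in at least $(n-2)^2/9\ge(n-1)^2/10$ non-flat rectangles.
\end{proof}

\section{Random walks on locally $n\times n$ grid graphs}\label{sec:walks}

Let $P$ be the adjacency matrix divided by $n^2$, and put
\[
Q=\frac{nP+1}{n+1},\qquad P_t=e^{t(P-1)} .
\]
These are commuting symmetric stochastic matrices. Write $e_x$ for the point mass at $x$, regarded as a row vector. Let $(Y_s)$ be the walk which jumps at rate $1$ to a random neighbour; its transition matrices are the $P_s$. Let $\tau_s:\C(Y_0)\to\C(Y_s)$ be the composite of the transports along its path.

A \emph{flag} is a pair $(x,M)$ with $M\in\C(x)$. The process $(Y_s,\tau_sM)$ preserves the uniform distribution on flags. For $F:V\to\mathbb R$ define
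\[
\nabla F(x,M)=\frac1n\sum_{u\in M\setminus\{x\}}F(u)-PF(x).
\]

\begin{lemma}\label{lem:grad}
Let $F:V\to\mathbb R$, and let $x,y$ be distinct vertices of a clique $M$.
\begin{enumerate}[(1)]
\item $\nabla P_sF(x,M)=e^{-s/n}\,\E\,\nabla F(Y_s,\tau_sM)$, where $Y_0=x$.
\item $|QF(x)-QF(y)|\le|\nabla F(x,M)|+|\nabla F(y,M)|$.
\item $|Q^{a+1}F(x)-Q^{a+1}F(y)|\le2\big(\frac n{n+1}\big)^a\max|\nabla F|$ for all integers $a\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that
\[
\sum_{z\in\Gamma(x)}\ \sum_{w\in\tau_{xz}M\setminus\{z\}}F(w)\ -\sum_{u\in M\setminus\{x\}}\ \sum_{w\in\Gamma(u)}F(w)=n^2\,\nabla F(x,M).
\]
Compare the coefficients of $F(w)$ in the two double sums. They are $n$ and $n$ for $w=x$, they are $2n-2$ and $n-1$ for $w\in M\setminus\{x\}$, and they are $0$ and $1$ for $w\in\Gamma(x)\setminus M$. For $w\in\Gamma_2(x)$, we have $w\in\tau_{xz}M$ exactly when $z\in\mu(x,w)\setminus M$ is adjacent to a vertex of $M\cap\mu(x,w)$ along the cycle, as distinct from being in $M$ itself. Each vertex of $M\cap\mu(x,w)$ has one such neighbour $z$, and different vertices give different $z$. So the two coefficients agree, which proves the claim.

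For a function $G$ on flags, let $\T G(x,M)$ be the mean of $G(z,\tau_{xz}M)$ over $z\in\Gamma(x)$. Dividing the claimed identity by $n^3$ gives
\[
\T\nabla=\nabla(P+1/n).
\]
Therefore $e^{s(\T-1)}\nabla=e^{s/n}\nabla P_s$, which is (1). Also $\nabla Q^a=(\frac n{n+1})^a\T^a\nabla$. Directly from the definitions,
\[
\nabla F(x,M)-\nabla F(y,M)=\tfrac{n+1}{n}\big(QF(y)-QF(x)\big).
\]
This gives (2), and (3) follows by applying (2) to $Q^aF$.
\end{proof}

Let $\varepsilon_t$ be the mean of $\|e_xQP_t-e_yQP_t\|_1$ over the edges $xy$.

\begin{lemma}\label{lem:size}
\begin{enumerate}[(1)]
\item For $t\ge1$ we have $\log|V|=O(t\log n+\varepsilon_t\,n\log^2n)$.
\item $\diam(\Gamma)^2=O(n\log|V|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_0,Z_1,\dots$ be the Markov chain with transition matrix $Q$.

(1) For $0\le r\le R$ and $R\ge1$ we have $r\log r-r+1\le(1+\log R)|r-1|$. So if $p,q$ are probability vectors with $p\le Rq$, their relative entropy satisfies
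\begin{equation}\label{eq:KL}
\mathrm{KL}(p\,\|\,q)\le(1+\log R)\|p-q\|_1 .
\end{equation}
Let $h_a$ be the mean over $x$ of the Shannon entropy of $e_xQ^aP_t$. Bounding this by the entropy of the sequence of jumps gives $h_1=O(t\log n)$. Taking $Z_0$ uniform, we have
\[
h_{a+1}-h_a=\E\,\mathrm{KL}\big(e_{Z_1}Q^aP_t\,\big\|\,e_{Z_0}Q^{a+1}P_t\big).
\]
The nonzero entries of $Q$ are at least $1/(n^2+n)$, so \eqref{eq:KL} applies with $R=n^2+n$. For $a\ge1$, compare both vectors with $e_{Z_0}Q^aP_t$ and use the fact that $Q$ contracts $\|\cdot\|_1$. This shows that their mean distance is at most $2\varepsilon_t$. Hence $h_{a+1}-h_a=O(\varepsilon_t\log n)$.

Now take $a=\lceil4n\log n\rceil$. By Lemma \ref{lem:grad}(3), $\|e_xQ^{a+1}-e_yQ^{a+1}\|_1\le4n^{-2}$ for adjacent $x,y$. As $\diam(\Gamma)\le n$, each $e_xQ^{a+1}P_t$ is within $4/n$ of the uniform distribution. By \eqref{eq:KL}, $\log|V|-h_{a+1}\le4(1+\log|V|)/n$, and (1) follows.

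(2) Let $x,x'$ be at distance $\diam(\Gamma)$, and let $f$ be the distance from $x$. Then $|\nabla f|\le2$, so $Q^af$ changes by $O((\frac n{n+1})^a)$ along an edge. Thus the increments of the martingale $(Q^{N-i}f(Z_i))_{0\le i\le N}$ have bounds whose squares sum to $O(n)$. Apply Azuma's inequality and let $N\to\infty$. We find that $f$ differs from its mean by at least $r$ on a proportion at most $2e^{-cr^2/n}$ of $V$, where $c>0$ is absolute. For $r=\diam(\Gamma)/2$ this set contains $x$ or $x'$, so the proportion is at least $1/|V|$.
\end{proof}

We next bound first and second differences. Define
\[
\D F(x)=\E\big(F(y)-F(x)\big)^2,\qquad \Hs F(x)=\E\big(F(w)-F(u_0)-F(u_2)+F(x)\big)^2,
\]
where $y$ is a random neighbour of $x$, and $(u_0,u_1,u_2)$ is a random corner at $x$ with end $w$.

\begin{lemma}\label{lem:bochner}
Let $|f|\le1$, let $t,S>0$, and put $F_s=P_{t+S-s}f$. For any starting vertex $Y_0$,
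\[
\E\,\D F_s(Y_s)\le\frac1t\quad(0\le s\le S),\qquad\int_0^S\E\,\Hs F_s(Y_s)\,ds\le\frac2t .
\]
\end{lemma}

\begin{proof}
Fix $x$, choose $y,u\in\Gamma(x)$ independently, and define $w$ as follows. If $u=y$, put $w=x$. If $u$ and $y$ are adjacent, choose $w$ from the $n-2$ other vertices of the clique containing $x,y,u$. Otherwise choose one of the two corners from $y$ to $u$, and let $w$ be its end.

Given $y$, the vertex $w$ is uniform in $\Gamma(y)$. Indeed, this is clear for $w=x$ and for $w\in\Gamma(x)$, and each $w\in\Gamma(y)\cap\Gamma_2(x)$ is the end of exactly two corners starting at $y$. Likewise, given $u$, the vertex $w$ is uniform in $\Gamma(u)$. The third case has probability $(1-1/n)^2\ge1/2$, and in it the corner is uniform. Writing $\D(\cdot,\cdot)$ for the symmetric bilinear form associated with $\D$, we obtain
\begin{align*}
\tfrac12\Hs F(x)&\le\E\Big(\big(F(w)-F(y)\big)-\big(F(u)-F(x)\big)\Big)^2\\
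&=P\D F(x)+\D F(x)-2\D(F,PF)(x).
\end{align*}
Put $\varphi(s)=\E\,\D F_s(Y_s)$ for $0\le s\le t+S$. Since $\partial_sF_s=-(P-1)F_s$, we have
\[
\varphi'(s)=\E\big(P\D F_s+\D F_s-2\D(F_s,PF_s)\big)(Y_s)\ge\tfrac12\E\,\Hs F_s(Y_s).
\]
Moreover $\varphi(s)$ is the derivative of $\E F_s(Y_s)^2$, so $\int_0^{t+S}\varphi\le1$. As $\varphi$ is nonnegative and nondecreasing, $\varphi(S)\le1/t$. Both bounds follow.
\end{proof}

\section{Approximate coordinates}\label{sec:coords}

For the rest of the paper put
\[
\theta=n^{-1/50},\qquad S=n^{1/2},\qquad\eta=\theta^{-1}n^{-1/2}.
\]
For a flag $(x,M)$ let
\[
I_t(x,M)=\max\{\nabla P_tf(x,M):|f|\le1\}\in[0,2].
\]
This is nonincreasing in $t$, because $P_{t+s}f=P_t(P_sf)$. By Lemma \ref{lem:grad}(1),
\begin{equation}\label{eq:sub}
I_{t+s}(x,M)\le\E\,I_t(Y_s,\tau_sM).
\end{equation}
The mean of $I_t+I_t^2$ over all flags is nonincreasing and lies in $[0,6]$. By the pigeonhole principle we may therefore fix $t\in[\theta n,2\theta n]$ such that, with bars denoting means over flags,
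\begin{equation}\label{eq:plateau}
\overline{I_t}-\overline{I_{t+S}}=O(\eta),\qquad\overline{I_t^2}-\overline{I_{t+S}^2}=O(\eta).
\end{equation}
We write $I=I_t$. The next lemma says that $I$ is nearly invariant under transport.

\begin{lemma}\label{lem:inv}
For a random flag $(x,M)$ and a random $y\in\Gamma(x)$,
\[
\E\big(I(y,\tau_{xy}M)-I(x,M)\big)^2=O(\eta).
\]
\end{lemma}

\begin{proof}
For the walk started at a fixed flag $(x,M)$, the mean of $I(Y_1,\tau_1M)$ is at least $I_{t+S}(x,M)$, by \eqref{eq:sub}. So its variance, averaged over flags, is $O(\eta)$ by \eqref{eq:plateau}. Up to time $1$ the walk makes no jump with probability $1/e$, and exactly one jump with probability $1/e$. Hence this variance is at least $e^{-2}$ times the mean over $y$ of $(I(y,\tau_{xy}M)-I(x,M))^2$.
\end{proof}

Call $M\in\C(x)$ \emph{$j$-active} at $x$ if $I(x,M)\ge j\theta$. Call $x$ \emph{rich} if each class of $\C(x)$ contains at least $\theta n$ cliques which are $3$-active at $x$.

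\begin{lemma}\label{lem:rich}
If $|V|>\exp(n^{0.99})$, then a proportion at least $\theta$ of the vertices are rich.
\end{lemma}

\begin{proof}
Suppose not. At each vertex $x$ which is not rich, fix a class with fewer than $\theta n$ cliques that are $3$-active. The mean of $I(x,\cdot)$ on this class is at most $5\theta$.

Let $(x,y)$ be a random ordered edge. The event that $x$ is rich contributes at most $2\theta$ to $\varepsilon_t$. If $x$ is not rich, let $K$ be the clique of the fixed class which contains $y$. By Lemma \ref{lem:grad}(2),
\[
\|e_xQP_t-e_yQP_t\|_1\le I(x,K)+I(y,K).
\]
The first term contributes at most $5\theta$ to $\varepsilon_t$. By Lemma \ref{lem:inv}, outside an event of probability $O(\sqrt\eta/\theta)=O(\theta)$, the mean of $I(y,\cdot)$ on the class of $K$ in $\C(y)$ is at most $6\theta$. Given $y$, each of the two cliques containing $x$ and $y$ is uniform in its class. So the second term contributes at most $12\theta+O(\theta)$.

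Thus $\varepsilon_t=O(\theta)$, and Lemma \ref{lem:size}(1) gives $\log|V|=O(n^{0.98}\log^2n)$, a contradiction.
\end{proof}

We can now construct the coordinates.

\begin{proposition}\label{prop:coords}
There is a random vertex $z$, uniform in $V$, together with a random family of functions $F_M:V\to\mathbb R$ indexed by $M\in\C(z)$, such that
\begin{enumerate}[(1)]
\item $\E\sum_M\D F_M(z)\le2/\theta$;
\item $\E\sum_M\Hs F_M(z)\le4\eta$;
\item $\E\sum_M|I(z,M)-\nabla F_M(z,M)|=O(\eta n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each flag $(x,X)$ choose $f_{x,X}$ attaining the maximum in $I_{t+S}(x,X)$. Start the walk at a random vertex $x$. For $s\in[0,S]$ put
\[
z=Y_s,\qquad F_{\tau_sX}=P_{t+S-s}f_{x,X}\quad(X\in\C(x)).
\]
Sum Lemma \ref{lem:bochner} over the $2n$ cliques $X$ and average over $x$. This shows that (1) holds for every $s$, and that (2) holds for some $s$. Fix such an $s$.

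As $F_M$ is the image under $P_t$ of a function bounded by $1$, we have $\nabla F_M(z,M)\le I(z,M)$. For a random $M\in\C(z)$, the right side has mean $\overline{I_t}$. By Lemma \ref{lem:grad}(1), the left side has mean $e^{s/n}\,\overline{I_{t+S}}\ge\overline{I_{t+S}}$. So (3) follows from \eqref{eq:plateau}.
\end{proof}

\section{Quadrangles in the $\mu$-graphs}\label{sec:quad}

Put
\[
\sigma=n^{1/6},\qquad\xi=\theta^{-3}n^{-1/6}=n^{-8/75},
\]
and call an event \emph{negligible} if its probability is $O(\xi)$. Take $z$ and $(F_M)$ as in Proposition \ref{prop:coords}. Let $g_M=F_M-F_M(z)$, and for $u\in\Gamma(z)$ let
\[
N(u)=\{M\in\C(z):|g_M(u)|\ge\theta/4\}.
\]
A pair $\Pi$ of distinct parallel cliques of $\C(z)$ is \emph{popular} if some clique of $\C(z)$ contains at least $\sqrt n$ vertices $u\ne z$ with $\Pi\subseteq N(u)$ and $|N(u)|\le\sigma$. Each clique accounts for at most $\sigma^2\sqrt n$ popular pairs, so there are at most $2\sigma^2n^{3/2}$ in all.

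Given $z$ and $(F_M)$, choose a random corner $(u_0,u_1,u_2)$ at $z$. We use the notation $w$, $u_i$, $K_i$ of Section \ref{sec:prelim}.

\begin{lemma}\label{lem:typical}
Outside a negligible event, all of the following hold.
\begin{enumerate}[(1)]
\item $|N(u_0)|\le\sigma$.
\item If $K\wedge L\in\mu(z,w)$ with $K,L\in N(u_0)$, then $K\wedge L=u_0$.
\item $K_1,K_2\notin N(u_0)$.
\item Every pair of distinct parallel cliques in $N(u_0)\cap N(u_1)$ is popular.
\item The pair $\{K_0,K_2\}$ is not popular.
\item Every $M\in\C(z)$ with $g_M(w)\ge3\theta/4$ lies in $N(u_0)\cup N(u_2)$.
\item If $K_0$ is $1$-active at $z$, then $g_{K_0}(w)\ge3\theta/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:coords}(1), $\E|N(u_0)|\le32\theta^{-3}$. So (1) follows from Markov's inequality. The same applies to $u_1$.

For (2)--(4), fix $u_0$ with $|N(u_0)|\le\sigma$. There are $2(n-1)^2$ corners starting at $u_0$. At most $\sigma^2$ vertices $K\wedge L\ne u_0$ have $K,L\in N(u_0)$. Each of them has at most $2n$ common neighbours with $u_0$, and each such neighbour is the end of at most two of these corners. So (2) fails with probability $O(\sigma^2/n)$.

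Given $K_{-1}$ and $K_0$, each of $K_1,K_2$ is uniform among $n-1$ cliques. So (3) fails with probability $O(\sigma/n)$.

Given $u_0$ and $K_0$, the vertex $u_1$ is uniform among $n-1$ vertices of $K_0$. There are at most $\sigma^2$ pairs in $N(u_0)$. If one of them is not popular, it lies in $N(u_1)$ for fewer than $\sqrt n$ choices of $u_1$ with $|N(u_1)|\le\sigma$. So, when $|N(u_1)|\le\sigma$, statement (4) fails with probability $O(\sigma^2/\sqrt n)=O(n^{-1/6})$.

The pair $\{K_0,K_2\}$ is uniform among $n(n-1)$ pairs. So (5) also fails with probability $O(\sigma^2/\sqrt n)$.

By Proposition \ref{prop:coords}(2),
\begin{equation}\label{eq:additive}
\E\sum_M\big(g_M(w)-g_M(u_0)-g_M(u_2)\big)^2\le4\eta .
\end{equation}
Hence, outside an event of probability $O(\eta/\theta^2)$, every bracket has absolute value at most $\theta/4$. This gives (6).

For (7), put $M=K_0$, which is uniform in $\C(z)$. Given $M$, each of $u_2$ and $u_3$ is uniform in $\Gamma(z)\setminus M$; for $u_3$, consider the shifted corner. By Proposition \ref{prop:coords}(1),
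\[
\E\,g_M(u_i)^2\le2\,\E\,\D F_M(z)=O(1/(\theta n))=O(\eta)\qquad(i=2,3).
\]
Applying \eqref{eq:additive} to the corner and to its shift $(u_1,u_2,u_3)$, we obtain
\[
\E|g_M(w)-g_M(u_0)|+\E|g_M(w)-g_M(u_1)|=O(\sqrt\eta).
\]
Given $M$, the vertices $u_0,u_1$ form a random pair of distinct vertices of $M\setminus\{z\}$. Let $m$ be the mean of $g_M$ on $M\setminus\{z\}$. By Jensen's inequality,
\[
\E|g_M(u_0)-m|\le\E|g_M(u_0)-g_M(u_1)|=O(\sqrt\eta).
\]
Also $|m-\nabla F_M(z,M)|=|PF_M(z)-F_M(z)|\le\sqrt{\D F_M(z)}$. Together with Proposition \ref{prop:coords}(3), these estimates give $\E|g_M(w)-I(z,M)|=O(\sqrt\eta)$. So (7) fails with probability $O(\sqrt\eta/\theta)=O(\xi)$.
\end{proof}

Call a corner \emph{typical} if it and its shifts by at most three places in either direction satisfy Lemma \ref{lem:typical}(1)--(7). The event that a random corner is not typical is negligible.

\begin{proposition}\label{prop:quad}
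For a random corner at a random vertex $z$, the following events are negligible.
\begin{enumerate}[(1)]
\item $K_1$ and $K_2$ are $1$-active, and the rectangle of the corner is not flat.
\item $K_{-1},K_0,K_1,K_2$ are $1$-active, and $\mu(z,w)$ is not a single quadrangle.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that the corner is typical. Numbers in parentheses refer to the parts of Lemma \ref{lem:typical}.

Suppose that $K_1$ and $K_2$ are $1$-active. By (7), $g_{K_1}(w)$ and $g_{K_2}(w)$ are at least $3\theta/4$. Applying (6) to $(u_{-2},u_{-1},u_0)$ gives $K_1,K_2\in N(u_{-2})\cup N(u_0)$. So $K_1,K_2\in N(u_{-2})$, by (3). Now (2), applied to the same shift, gives $u_2=K_1\wedge K_2=u_{-2}$. Thus the cycle is a quadrangle, and the first event is negligible.

For the second event we may therefore assume that the corner lies in a quadrangle $C\ne\mu(z,w)$. Let $\mu$ be the order of $\mu(z,w)$. Choose a second corner $(v_0,v_1,v_2)$ at random from the $2(\mu-4)$ corners with end $w$ that lie outside $C$, and continue its cycle as $(v_i)$. A given corner can be chosen in this way from at most $(\mu-4)/4$ quadrangles, each containing $8$ corners. So the probability of obtaining it is at most its probability under the uniform distribution. Hence we may assume that the second corner is typical too.

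Put $\Pi=\{K_0,K_2\}$ and $\Pi'=\{K_{-1},K_1\}$, and suppose that all four cliques are $1$-active. By (7) for the first corner and (6) for the second, both $N(v_0)\cup N(v_2)$ and $N(v_1)\cup N(v_3)$ contain $\Pi\cup\Pi'$. A clique of $\Pi$ and a clique of $\Pi'$ meet in a vertex of $C$, and $v_i\notin C$. So by (2), none of $N(v_0),\dots,N(v_3)$ meets both $\Pi$ and $\Pi'$.

It follows that one of $N(v_0),N(v_2)$ contains $\Pi$ and the other contains $\Pi'$, and that $N(v_1)$ contains $\Pi$ or $\Pi'$. Thus $\Pi$ or $\Pi'$ lies in $N(v_0)\cap N(v_1)$ or in $N(v_1)\cap N(v_2)$. By (4) that pair is popular. This contradicts (5) for the first corner or for its shift $(u_{-1},u_0,u_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:general}]
(1) By Lemma \ref{lem:rich}, the four cliques of a random corner are all $3$-active with probability at least $\theta\cdot\theta^4/4=n^{-1/10}/4$. By Proposition \ref{prop:quad}(2), the corresponding $\mu$-graph is therefore a single quadrangle with probability at least
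\[
n^{-1/10}/4-O(n^{-8/75})\ge n^{-1/9}.
\]

(2) We remove the two activity conditions from Proposition \ref{prop:quad}(1), one at a time. Say that a non-flat rectangle at $x$ has
\begin{itemize}
\item \emph{type A} if it contains a $1$-active clique from each class;
\item \emph{type B} if it contains a $2$-active clique, and the class of $\C(x)$ not containing that clique has at least $\theta n/2$ cliques which are $2$-active.
\end{itemize}
Let $\alpha$ and $\beta$ be the proportions of all rectangles of $\Gamma$ which have types A and B. A rectangle of type A has a corner in which $K_1$ and $K_2$ are $1$-active. So $\alpha=O(\xi)$, by Proposition \ref{prop:quad}(1).

Take a random frame $(x;K,M;L,L',L'')$, with $y=K\wedge L$ and $\tau=\tau_{xy}$. Say that $X\in\C(x)$ \emph{drops} if $I(y,\tau X)<I(x,X)-\theta$. Call the frame \emph{stable} if neither $M$ nor $L''$ drops, and fewer than $\theta n/2$ cliques drop altogether. By Lemma \ref{lem:inv} and Markov's inequality, the frame is unstable with probability $O(\eta/\theta^3)=O(\xi)$.

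With probability at least $\beta/4$, the base has type B with $M$ as the $2$-active clique in the definition. Given this, $L''$ is $2$-active with probability at least $\theta/4$. If the frame is also stable, then each side contains a $1$-active clique from each class. By Lemma \ref{lem:frame} some side then has type A. As the sides are random rectangles,
\[
\theta\beta/16\le3\alpha+O(\xi),\qquad\text{so}\qquad\beta=O(\xi/\theta).
\]

Now let $\rho$ be the probability that $x$ is rich and the base is not flat. Given this event, $L''$ is $3$-active with probability at least $\theta/2$. If the frame is also stable, then each side contains a $2$-active clique, namely $L''$ or $\tau L''$. Moreover the class of $K$, at both $x$ and $y$, has at least $\theta n/2$ cliques which are $2$-active. By Lemma \ref{lem:frame} some side then has type B. Hence
\[
\theta\rho/2\le3\beta+O(\xi),\qquad\text{so}\qquad\rho=O(\xi/\theta^2).
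\]
By Lemma \ref{lem:rich}, some rich vertex $x$ satisfies $\delta(x)\le\rho/\theta=O(n^{-7/150})$. This is at most $n^{-1/25}$ for large $n$. Finally, $\delta(x)$ is the proportion of $2$-geodesics starting at $x$ which lie in no induced octahedron.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:six}]
No $\mu$-graph is a single quadrangle, so $|V|\le\exp(n^{0.99})$ by Theorem \ref{main:general}(1). Lemma \ref{lem:size}(2) then gives $\diam(\Gamma)=O(n^{0.995})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:edge}]
If $|V|\le\exp(n^{0.99})$, the diameter bound follows from Lemma \ref{lem:size}(2). Suppose that $|V|>\exp(n^{0.99})$. Since $\delta(x,y)=\delta(y,x)$ and $\Gamma$ is edge-transitive, $\delta(x,y)$ has the same value on every edge. This value equals $\delta(x)$ for each $x$, so by Theorem \ref{main:general}(2) it is at most $n^{-1/25}<1/10$. By Lemma \ref{lem:edge} every rectangle is flat. Hence all cycles in all $\mu$-graphs are quadrangles, and Lemma \ref{lem:basic}(5) shows that $\Gamma$ is $J(2n,n)$ or a quotient of it.
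\end{proof}

\end{document}
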